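\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb E}
\renewcommand{\P}{\operatorname{\mathbb P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}
\def\one{\mathbf 1}

\title[A short proof of universality for low degree factors]{A short proof of universality for low degree factors of random polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

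\begin{abstract}
He, Pham and Xu proved that the numbers of low degree irreducible factors of a random polynomial of degree $n$ over $\F_q$ depend very little on the law of its independent coefficients. We give a short, self-contained proof of their main theorems. Konyagin's method and Dobrowolski's bound are replaced by a count of short lattice vectors, and the method of moments by inclusion--exclusion. The conclusions are also stronger. Over $\F_p$, the multiplicities of all irreducible factors other than $x$ of degree at most $N$ are jointly within $O(n^{-1/2}\log^{3/2}p)$ of the uniform model in total variation, provided that $(N+\log^2p)\log p\le n/\log^9n$.
\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a power of a prime $p$, and let $f(x)=\sum_{k=0}^n\varepsilon_kx^k$ have independent coefficients with a common law $\mu$ on $\F_q$. Write $N_i(f)$ and $N_i'(f)$ for the number of monic irreducible factors of $f$ of degree $i$, other than $x$, counted without and with multiplicity respectively. He, Pham and Xu \cite{HPX} showed that for small $i$ these counts have nearly the same joint law as for a uniformly random monic polynomial $\overline f$ of degree $n$, even when $p$ is exponentially large in a power of $n$.

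In this paper, we give a simpler proof. The main difficulty is that for large $p$, the value $f(\alpha)$ need not be equidistributed for every $\alpha\neq0$. In \cite{HPX} the exceptional $\alpha$ are identified by means of Mahler measure and then treated separately. We show that they never have to be identified, because the total error can be bounded by counting the divisors of one auxiliary polynomial of small degree.

\subsection{Statistics for the uniform model}
For a monic polynomial $D$, put $|D|=q^{\deg D}$. If $\deg D\le n$, then $D$ divides $\overline f$ with probability $|D|^{-1}$. This suggests modelling the multiplicities of the irreducible factors $\phi$ by independent geometric random variables $Z_\phi$ with $\P[Z_\phi\ge k]=|\phi|^{-k}$. For $\overline f$, the model was justified by Arratia, Barbour and Tavar\'e \cite{ABT}. We will compare both $f$ and $\overline f$ with it directly.

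Let $\cP$ be a finite non-empty set of monic irreducible polynomials other than $x$, and let $\cM$ be the set of products of elements of $\cP$, including $1$. For a polynomial $F\ne0$, let $F_\cP$ be its largest divisor in $\cM$, and put $0_\cP=0$. With $Z_\cP=\prod_{\phi\in\cP}\phi^{Z_\phi}$, define
\begin{equation*}
 \Delta(\cP)=d_{TV}(f_\cP,Z_\cP)+d_{TV}(\overline f_\cP,Z_\cP).
\end{equation*}
We write $\Delta_N$ for $\Delta(\cP)$ when $\cP$ consists of all $\phi\neq x$ of degree at most $N$. Applying a function cannot increase total variation distance, so both
\begin{align*}
 d_N&=d_{TV}\left((N_i(f))_{i\le N},(N_i(\overline f))_{i\le N}\right),\\
 d_N'&=d_{TV}\left((N'_i(f))_{i\le N},(N'_i(\overline f))_{i\le N}\right)
\end{align*}
are at most $\Delta_N$, whatever convention is used when $f=0$.

\subsection{Main results}
Let $\eta=1-\max_V\mu(V)$, where $V$ runs over the proper affine $\F_p$-subspaces of $\F_q$. We assume throughout that $\eta>0$, $n\ge3$ and $N\geq1$. Constants depend only on $\eta$ unless we say otherwise. Our general bounds for $\Delta_N$ are Theorems \ref{thm: small p} and \ref{thm: large p}, and here we record what they imply. First, they give the four main theorems of He, Pham and Xu.

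\begin{corollary}[{\cite[Theorems 7.1--7.4]{HPX}}]
\label{cor: HPX}
There are constants $C,c>0$ for which the following hold.
\begin{enumerate}
\item If $n\ge CN^4(\log n)^2p^2\log q$, then $d_N=O\bigl(\exp(-cn^{\frac14}p^{-\frac12}\log^{-\frac14}q)\bigr)$.
\item If $q=p$, then $d_N=O\bigl((p^{-1}+n^{-\frac12})N^2\log^4n\log^2p\bigr)$.
\item If $n\ge CN^5(\log n)^4p^2\log q$, then $d'_N=O\bigl(\exp(-cn^{\frac15}p^{-\frac25}\log^{-\frac15}q)\bigr)$.
\item If $q=p$, then $d'_N=O\bigl((p^{-1}+n^{-\frac12})N^4\log^8n\log^2p\bigr)$.
\end{enumerate}
Moreover, each bound holds with $\Delta_N$ on the left.
\end{corollary}

The next statement contains \cite[Corollaries 1.6--1.8]{HPX}. These reach $N=n^{\frac18-\delta}$ with error $O(n^{-\delta})$ for distinct factors, and $N=n^{\frac1{13}-\delta}$ with error $O(n^{-3\delta})$ when multiplicities are counted.

\begin{corollary}
\label{cor: all p}
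If $q=p\le e^{n^{1/8}}$ and $N\le n^{\frac67}$, then $\Delta_N=O(n^{-\frac5{16}})$.
\end{corollary}

In particular, universality persists beyond degree $n^{1/2}$, as was asked for in \cite[Section 1.2]{HPX}. For a fixed field we obtain the following, which contains both parts of \cite[Corollary 1.13]{HPX}.

\begin{corollary}
\label{cor: fixed q}
If $N\le n^{\frac14}/\log^{\frac12}n$, then $\Delta_N=O(e^{-n^{1/4}})$, with a constant depending only on $\eta$ and $q$.
\end{corollary}

The result for a single degree \cite[Corollary 1.12]{HPX} is recovered in Section \ref{sec: single}, on which nothing else depends.

\subsection{Further questions}
Suppose that $\mu$ is uniform on $\{-1,0,1\}$ and $q=p>n$. Then $f(1)=0$ with probability $\gg n^{-1/2}$, whereas $x-1$ divides $Z_\cP$ with probability $1/p$. Thus the bound $O(n^{-1/2}\log^{3/2}p)$ of Theorem \ref{thm: large p} has the correct power of $n$. We leave open whether the factor $\log^{3/2}p$ can be removed. Our argument says nothing about factors of degree comparable to $n$, which are the subject of the conjectures in \cite{HPX}.

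\subsection{Proof idea}
By inclusion--exclusion, it is enough to understand $\P[D\mid f]$ for polynomials $D$ with few irreducible factors. The characters modulo $D$ are the sequences satisfying the linear recurrence with characteristic polynomial $D$. This description does not require $D$ to be squarefree, so multiplicities need no separate treatment.

For small $p$, a direct bound on each Fourier coefficient suffices. To see what happens for large $p$, take $D=x-\alpha$ with $\alpha\in\F_p^\times$. Let $g$ be a random polynomial with only $m\asymp\log p$ coefficients, each in $\{-1,0,1\}$ and usually zero. We prove that for every $\alpha$, whatever its multiplicative order,
\begin{equation*}
 \left|\P[f(\alpha)=0]-\frac1p\right|\ll\sqrt{\frac mn}\;\P[g(\alpha)=0]
\end{equation*}
once $n/m$ is large. The reason is that the left side counts very short non-zero vectors in a certain lattice, $\P[g(\alpha)=0]$ counts moderately short ones, and there are always many more of the latter. Now sum over $\alpha$. The polynomial $g$ has fewer than $m$ roots unless it is zero, which has probability at most $1/p$. So the total error is $O(m^{3/2}n^{-1/2})$. For a modulus of degree $d$, the shifts of one short vector point in $d$ independent directions, and we gain a factor in each of them.

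This argument takes the place of Konyagin's method \cite{K92}, Dobrowolski's theorem \cite{D79}, the Hasse derivatives, and the separate estimate for roots of low order in \cite{HPX}. Apart from textbook facts, no outside result is used.

\subsection{Related work}
The closest precedent for our treatment of large $p$ is the proof of \cite[Theorem 1]{BV22} by Breuillard and Varj\'u. They count the roots of a polynomial of degree about $\log p$ and use self-similarity to show that the $ax+b$ chain mixes quickly for most multipliers. We borrow this count, and combine it with an inequality that holds for every modulus. The other route, through Konyagin's method, is taken in \cite{BV19,HPX} and more recently in \cite{BBK}.

Comparing a random sum with a lazier one through the growth of Fourier level sets is an idea of Hal\'asz \cite{H77} and of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. A comparison for real subspaces which gains a factor for each dimension was used by Hunter, Kwan, Sauermann and Sawhney \cite{HKSS}.

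Deducing total variation bounds from a sieve goes back to Kubilius \cite{Kub}. Like Elliott \cite[Chapter 3]{Ell} and Gorodetsky \cite{Gor}, we use a one-sided formula for the distance, which makes tail bounds for $f$ unnecessary; \cite{Gor} credits its first explicit use to Ford. For a fixed set of primes, Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK} studied the factors of $f$ by combining a sieve with Fourier estimates averaged over moduli of degree proportional to $n$, and we group the characters as they do. Finally, Lemma \ref{lem: weak} is essentially \cite[Proposition 3.2]{HPX}, and we include its short proof.

\subsection{Outline}
Section \ref{sec: prelim} collects notation and two facts about recurrences. Section \ref{sec: uniform} gives the Fourier expansion and the estimate for small $p$, and Section \ref{sec: halasz} gives the estimate for large $p$. The sieve is in Section \ref{sec: sieve}. In Section \ref{sec: main}, we choose the parameters and deduce the results above.

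\section{Preliminaries}
\label{sec: prelim}

\subsection{Notation}
Let $\Tr$ be the trace from $\F_q$ to $\F_p$, and put
\begin{equation*}
 \psi(t)=e^{2\pi i\Tr(t)/p},\qquad \widehat\mu(t)=\E\psi(t\varepsilon_0).
\end{equation*}
We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer and $\|v\|_2$ for the Euclidean norm. The numbers of monic irreducible factors of $D$, without and with multiplicity, are $\omega(D)$ and $\Omega(D)$. The letters $D$ and $Q$ always denote monic polynomials in $\F_q[x]$ that are not divisible by $x$. The notation $A\ll B$ means $A=O(B)$.

\subsection{Linear recurrences}
Let $T$ be the shift on sequences $s=(s_k)_{k\ge0}$, so that $(Ts)_k=s_{k+1}$. Let $G_D$ be the space of $\F_q$-valued sequences with $D(T)s=0$. A sequence $s$ lies in $G_D$ exactly when the linear form $\sum c_kx^k\mapsto\sum c_ks_k$ vanishes on all multiples of $D$. Hence $G_D$ is the dual space of $\F_q[x]/(D)$, and has $|D|$ elements.

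The \emph{minimal polynomial} of $s\in G_D$ is the monic generator of the ideal $\{F:F(T)s=0\}$. Let $G_Q^*$ be the set of sequences with minimal polynomial $Q$, so that $G_D$ is the disjoint union of the sets $G_Q^*$ with $Q\mid D$. Since $x$ is invertible modulo $Q$, the shift is a bijection of $G_Q$. This has two consequences.
\begin{enumerate}
\item[(R1)] A sequence in $G_Q$ with $\deg Q$ consecutive zeros is identically zero.
\item[(R2)] The shift and multiplication by non-zero scalars permute $G_Q^*$.
\end{enumerate}

\section{Uniform estimates}
\label{sec: uniform}

\subsection{General setup}
Define
\begin{equation*}
 \kappa(Q)=\frac1{|Q|}\sum_{s\in G_Q^*}\prod_{k=0}^n\widehat\mu(s_k),
\end{equation*}
and note that $\kappa(1)=1$. By orthogonality of characters and independence,
\begin{equation}
\label{eq: expansion}
 \P[D\mid f]=\frac1{|D|}\sum_{s\in G_D}\prod_{k=0}^n\widehat\mu(s_k)=\sum_{Q\mid D}\frac{|Q|}{|D|}\kappa(Q).
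\end{equation}

\subsection{Fourier bounds}
Let $y$ be the difference of two independent samples from $\mu$. Since $\cos2\pi\theta\le1-8\|\theta\|^2$, we have
\begin{equation}
\label{eq: one coefficient}
 |\widehat\mu(t)|=\bigl(\E\cos(2\pi\Tr(ty)/p)\bigr)^{1/2}\le\exp\left(-4\E\|\Tr(ty)/p\|^2\right).
\end{equation}
If $t\ne0$, then conditioning on one of the two samples shows that $\P[\Tr(ty)\ne0]\ge\eta$. In particular, $\P[y\neq0]\geq\eta$.

\begin{lemma}
\label{lem: weak}
If $Q$ has degree $d$ with $1\le d\le n$, then $|\kappa(Q)|\le\exp\left(-\frac{2\eta n}{dp^2}\right)$.
\end{lemma}
\begin{proof}
Let $s\in G_Q^*$. By (R1), at least $\lfloor n/d\rfloor\ge n/(2d)$ of the terms $s_0,\dotsc,s_n$ are non-zero. By \eqref{eq: one coefficient}, each of these has $|\widehat\mu(s_k)|\le e^{-4\eta/p^2}$. Finally, $\#G_Q^*\le|Q|$.
\end{proof}

\section{Hal\'asz's argument for linear recurrences}
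\label{sec: halasz}
In this section $q=p$. Given a degree $d\ge1$, put
\begin{equation}
\label{eq: m}
 m=5d\lceil\log p\rceil\le10d\log p.
\end{equation}
Let $g=\sum_{k<m}g_kx^k\in\F_p[x]$, where the $g_k$ are independent and equal to $0,1,-1$ with probabilities $\frac34,\frac18,\frac18$.

For a sequence $s$ in $\F_p$, let $v(s)\in(-\frac12,\frac12]^m$ be the vector congruent to $(s_k/p)_{k<m}$ modulo $\Z^m$. For $Q$ of degree $d$, let $\rk(Q)$ be the largest $j$ such that for every $s\in G_Q^*$, the vectors $v(s),v(Ts),\dotsc,v(T^{j-1}s)$ are linearly independent over $\R$. Then
\begin{equation}
\label{eq: rank}
 d\le\rk(Q)\le m.
\end{equation}
Indeed, the vectors are rational, so a relation among the first $d$ of them could be taken to have coprime integer coefficients. Modulo $p$, it would give a polynomial $F\ne0$ of degree less than $d$ such that $F(T)s$ begins with $m$ zeros. By (R1) we would have $F(T)s=0$, contradicting $s\in G_Q^*$.

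We will prove the following comparison between $f$ and $g$. The main theorems use it only for $j\le d$.

\begin{proposition}
\label{prop: comparison}
Let $Q$ have degree $d\geq1$, and suppose that $20m\le\eta n$. Then for $1\le j\le\rk(Q)$,
\begin{equation*}
 |\kappa(Q)|\le26\left(\frac{128j^3m}{\eta n}\right)^{j/2}\P[Q\mid g].
\end{equation*}
\end{proposition}

\subsection{Counting short vectors}
For a lattice $\Lambda\subset\R^m$, write $\Lambda(r)=\{v\in\Lambda:\|v\|_2<r\}$.

\begin{lemma}
\label{lem: lattice}
If $\Lambda(r)$ contains $j\ge1$ linearly independent vectors, then for every integer $K\ge1$ we have $\#\Lambda(2Kjr)\ge K^j\,\#\Lambda(r)$.
\end{lemma}
\begin{proof}
Call the vectors $v_1,\dotsc,v_j$, and let $\Lambda'$ be the intersection of $\Lambda$ with their real span. Each of the $K^j$ cosets of $K\Lambda'$ in $\Lambda'$ has a representative $w=\sum\theta_lv_l$ with $0\le\theta_l<K$; fix one for each coset. For $v\in\Lambda(r)$, the vector $Kv+w$ lies in $\Lambda(2Kjr)$. If $Kv+w=Kv'+w'$, then $v-v'$ lies in the span and hence in $\Lambda'$, which forces $w=w'$ and $v=v'$. So these vectors are distinct.
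\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: comparison}]
Put $a=\eta n/m\ge20$ and $W=|Q|\P[Q\mid g]$, and let
\begin{equation*}
 \rho(s)=\Bigl(\sum_{k<2m}\|s_k/p\|^2\Bigr)^{1/2}.
\end{equation*}

We first remove the dependence on $\mu$. Let $b=\lfloor n/(2m)\rfloor$, so that $4\eta b\ge a$. Let $U=y'T^{2ml}$, where $y'$ has the law of $y$ conditioned to be non-zero, and $l$ is independent and uniform on $\{0,\dotsc,b-1\}$. Applying \eqref{eq: one coefficient} to the first $2mb$ terms of $s$, and then Jensen's inequality, we get
\begin{equation*}
 \prod_{k=0}^n|\widehat\mu(s_k)|\le\exp\left(-4\eta b\E\rho(Us)^2\right)\le\E e^{-a\rho(Us)^2}.
\end{equation*}
By (R2), every value of $U$ permutes $G_Q^*$. Summing over $s$ therefore gives
\begin{equation}
\label{eq: gaussian}
 |Q|\,|\kappa(Q)|\le\sum_{s\in G_Q^*}e^{-a\rho(s)^2}.
\end{equation}

Next, we have $\E e^{2\pi i\theta g_k}=1-\frac12\sin^2\pi\theta\ge e^{-\sin^2\pi\theta}\geq e^{-10\|\theta\|^2}$ for $\theta\in p^{-1}\Z$. So the first equality in \eqref{eq: expansion}, applied to $g$, shows that $W\ge\sum_{s\in G_Q}e^{-10\|v(s)\|_2^2}$. Hence for all $r>0$,
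\begin{equation}
\label{eq: positivity}
 \#\{s\in G_Q:\|v(s)\|_2<r\}\le e^{10r^2}W.
\end{equation}

Let $S(r)=\{s\in G_Q^*:\rho(s)<r\}$. We claim that for all $r>0$,
\begin{equation}
\label{eq: level sets}
 \#S(r)\le13(8jr)^je^{10r^2}W.
\end{equation}
If $8jr\ge1$, this follows from \eqref{eq: positivity}. So suppose that $8jr<1$ and that $S(r)$ has an element $s$. The set $\Lambda=v(G_Q)+\Z^m$ is a group lying between $\Z^m$ and $p^{-1}\Z^m$, and so is a lattice. The vectors $v(T^ls)$ with $l<j$ are linearly independent, and they lie in $\Lambda(r)$ because $j\le m$. By (R1), the map $v$ embeds $S(r)$ in $\Lambda(r)$. Lemma \ref{lem: lattice} with $K=\lfloor1/(4jr)\rfloor\ge1/(8jr)$ now gives
\begin{equation*}
 \#S(r)\le\#\Lambda(r)\le(8jr)^j\,\#\Lambda(1/2).
\end{equation*}
Every vector in $\Lambda(1/2)$ belongs to $v(G_Q)$, so $\#\Lambda(1/2)\le e^{5/2}W\le13W$ by \eqref{eq: positivity}. This proves \eqref{eq: level sets}.

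Finally, since $a\ge20$,
\begin{equation*}
 \sum_{s\in G_Q^*}e^{-a\rho(s)^2}=\int_0^\infty\#S\bigl(\sqrt{z/a}\bigr)e^{-z}\,dz\le13W\left(\frac{64j^2}a\right)^{j/2}\int_0^\infty z^{j/2}e^{-z/2}\,dz.
\end{equation*}
The last integral is $2^{j/2+1}\Gamma(j/2+1)\le2(2j)^{j/2}$, and the result follows from \eqref{eq: gaussian}.
\end{proof}

\subsection{Summing over the moduli}
The polynomial $g$ is the same for all $Q$ of degree $d$, and it has few divisors.

\begin{corollary}
\label{cor: sum}
Let $1\le h\le d$ and $j\ge1$, and suppose that $20m\le\eta n$. Let $\cQ$ be a set of polynomials $Q$ of degree $d$ with $\Omega(Q)\le h$ and $\rk(Q)\ge j$. (The last condition is automatic if $j\le d$.) Then
\begin{equation*}
 \sum_{Q\in\cQ}3^{\Omega(Q)}|\kappa(Q)|\le26\left(\frac{9m}h\right)^h\left(\frac{128j^3m}{\eta n}\right)^{j/2}.
\end{equation*}
\end{corollary}
\begin{proof}
We have $\#\cQ\le p^d$ and $\P[g=0]=(3/4)^m\le p^{-d}$. If $g\ne0$, then $g$ has fewer than $m$ irreducible factors counted with multiplicity, and each divisor of $g$ in $\cQ$ is a product of between $1$ and $h$ of them. Thus
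\begin{equation*}
 \sum_{Q\in\cQ}\P[Q\mid g]\le1+\sum_{l=1}^h\binom ml\le\left(\frac{em}h\right)^h.
\end{equation*}
Now apply Proposition \ref{prop: comparison}, and use $3e<9$.
\end{proof}

\section{A total variation bound by inclusion--exclusion}
\label{sec: sieve}
We return to a general field $\F_q$. The following is a form of Brun's pure sieve.

\begin{proposition}
\label{prop: sieve}
Suppose that the elements of $\cP$ have degree at most $N$, and let $H$ be an odd positive integer with $2NH\le n$. Then $\Delta(\cP)\le2\tau+2R$, where
\begin{equation*}
 \tau=(eN)^{12}\left(\frac23\right)^H,\qquad R=\sum_{\substack{Q\in\cM\\1\le\Omega(Q)\le2H}}3^{\Omega(Q)}|\kappa(Q)|.
\end{equation*}
\end{proposition}
\begin{proof}
We may assume that $\tau\le1$. In this proof $A,B,F,Q$ range over $\cM$, and $B$ is always squarefree. Define a function on $\cM$ by
\begin{equation*}
 \sigma_Q(A)=\sum_{B:\,Q\mid AB}(-1)^{\Omega(B)}\frac{|Q|}{|AB|},
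\end{equation*}
and let $\sigma_Q'(A)$ be the same sum, keeping only the terms with $\Omega(A)\le H$ and $\Omega(B)\le H$.

We have $f_\cP=A$ exactly when $A\mid f$ and $A\phi\nmid f$ for all $\phi\in\cP$. If $\Omega(A)\le H$, then Bonferroni's inequality (recall that $H$ is odd) and \eqref{eq: expansion} give
\begin{equation}
\label{eq: bonferroni}
 \P[f_\cP=A]\ge\sum_{\Omega(B)\le H}(-1)^{\Omega(B)}\P[AB\mid f]=\sum_{\Omega(Q)\le2H}\kappa(Q)\sigma'_Q(A).
\end{equation}
If $\Omega(A)>H$, the last sum is zero, so it is still a lower bound.

The complete sum $\sigma_Q(A)$ is a product over $\phi\in\cP$. If $\phi$ has multiplicity $a$ in $A$ and $k$ in $Q$, then its factor is
\begin{equation*}
 \one_{a\ge k}|\phi|^{k-a}-\one_{a+1\ge k}|\phi|^{k-a-1}=\P[Z_\phi=a-k]-\one_{a=k-1}.
\end{equation*}
Hence $\sigma_1$ is the law of $Z_\cP$, and in general $\|\sigma_Q\|_1=2^{\omega(Q)}$.

Each term discarded in $\sigma_Q'$ has $AB=QF$ with $\Omega(Q)+\Omega(F)>H$, and each $F$ comes from at most $2^{\Omega(Q)+\omega(F)}$ pairs $(A,B)$. Therefore
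\begin{equation*}
\begin{split}
 \|\sigma_Q-\sigma'_Q\|_1&\le\sum_F\frac{2^{\Omega(Q)+\omega(F)}}{|F|}\left(\frac32\right)^{\Omega(Q)+\Omega(F)-H}\\
 &=3^{\Omega(Q)}\left(\frac23\right)^H\prod_{\phi\in\cP}\left(1+\frac3{|\phi|-3/2}\right)\le3^{\Omega(Q)}\tau.
\end{split}
\end{equation*}
Here we used $|\phi|-3/2\ge|\phi|/4$ and $\sum_{\phi\in\cP}|\phi|^{-1}\le\log(eN)$. The latter holds because there are at most $q^i/i$ monic irreducible polynomials of degree $i$. In particular, $\|\sigma_Q'\|_1\le2\cdot3^{\Omega(Q)}$.

Combining these facts with \eqref{eq: bonferroni}, we obtain
\begin{equation*}
\begin{split}
 d_{TV}(f_\cP,Z_\cP)&=\sum_A\max\bigl(\sigma_1(A)-\P[f_\cP=A],0\bigr)\\
 &\le\|\sigma_1-\sigma_1'\|_1+\sum_{1\le\Omega(Q)\le2H}|\kappa(Q)|\,\|\sigma'_Q\|_1\le\tau+2R.
\end{split}
\end{equation*}
The products $AB$ in \eqref{eq: bonferroni} have degree at most $2NH\le n$, so $\P[AB\mid\overline f]=|AB|^{-1}$. Bonferroni's inequality then gives $\P[\overline f_\cP=A]\ge\sigma_1'(A)$, and so $d_{TV}(\overline f_\cP,Z_\cP)\le\tau$.
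\end{proof}

\section{Proof of Main Results}
\label{sec: main}

\subsection{Statements of main results}
The first theorem applies to every finite field, and gives an exponentially small error when $p$ is small.

\begin{theorem}
\label{thm: small p}
Let $X=\eta n/(p^2\log q)$. Then
\begin{equation*}
 \Delta_N=O\left(N^{12}\exp\left(-\frac{\sqrt X}{10N}\right)\right),
\end{equation*}
where the implicit constant is absolute.
\end{theorem}

The second applies to prime fields, small or large.

\begin{theorem}
\label{thm: large p}
Suppose that $q=p$ and $(N+\log^2p)\log p\le n/\log^9n$. Then
\begin{equation*}
 \Delta_N=O\left(n^{-\frac12}\log^{\frac32}p\right).
\end{equation*}
\end{theorem}

\subsection{Proof of main results}
In both cases we choose $H$ in Proposition \ref{prop: sieve} and estimate $\tau$ and $R$. Every $Q$ appearing in $R$ has degree $d\le2NH$.

\begin{proof}[Proof of Theorem \ref{thm: small p}]
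The claim is trivial if $\sqrt X<4N$. Otherwise, let $H$ be the largest odd integer not exceeding $\sqrt X/(4N)$. Since $\frac14\log\frac32>\frac1{10}$, the term $\tau$ satisfies the stated bound. Put $L=\sqrt X/2$, so that $2NH\le L\le n$. The sum $R$ has at most $2q^L$ terms, and in each of them $|\kappa(Q)|\le q^{-2X/L}=q^{-4\sqrt X}$ by Lemma \ref{lem: weak}. As $3q\le q^3$, we get
\begin{equation*}
 R\le2(3q)^Lq^{-4\sqrt X}\le2q^{-2\sqrt X}\le2e^{-\sqrt X}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: large p}]
We may assume that $n$ is large in terms of $\eta$. Let $H$ be the least odd integer with $H\ge33\log n$. Then $2NH\le n$, and $\tau\ll1/n$ because $33\log\frac32>13$. For $d\le2NH$, the parameter $m$ in \eqref{eq: m} satisfies $m\ll n/\log^8n$, so Corollary \ref{cor: sum} applies.

For $d\le H^2$, take $h=j=d$. The $Q$ of degree $d$ contribute at most $26(d^4\theta)^{d/2}$ to $R$, where $\theta=C\log^3p/(\eta n)$ with $C$ absolute. By hypothesis, $d^4\theta\le H^8\theta\ll1/\log n$, so $d^4\theta\le1/4$. These degrees therefore contribute at most
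\begin{equation*}
 26\sqrt\theta\sum_{d\ge1}d^2\,2^{1-d}\ll n^{-\frac12}\log^{\frac32}p.
\end{equation*}

For $d>H^2$, take $h=2H$ and $j=H^2$. Then $j^3m/n\ll1/\log^2n$, so $128j^3m/(\eta n)\le e^{-2}$. Each such degree contributes at most $26n^{2H}e^{-H^2}\le26n^{-31H}$, and there are at most $n$ of them.
\end{proof}

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor: HPX}]
Take $C=1/\eta$. The hypothesis of either (1) or (3) gives $X\ge N^4\ge1$, and so Theorem \ref{thm: small p} yields
\begin{equation*}
 \Delta_N\ll X^3e^{-X^{1/4}/10}\ll e^{-X^{1/4}/20}\le e^{-X^{1/5}/20}.
\end{equation*}
This proves (1) and (3). The bounds in (2) and (4) are trivial if $N\log p>n^{1/4}$ or if $n$ is bounded. Otherwise $(N+\log^2p)\log p\le2n^{3/4}\le n/\log^9n$, and both follow from Theorem \ref{thm: large p}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: all p}]
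Here $(N+\log^2p)\log p\le2n^{55/56}$ and $\log^{3/2}p\le n^{3/16}$, so the claim follows from Theorem \ref{thm: large p}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: fixed q}]
For fixed $q$ we have $\sqrt X/N\gg n^{1/4}\log^{1/2}n$, so the claim follows from Theorem \ref{thm: small p}.
\end{proof}

\subsection{Irreducible factors of a single degree}
\label{sec: single}
We end by showing that the same propositions give \cite[Corollary 1.12]{HPX}, which is contained in the next theorem. We do not attempt to match the more detailed error terms listed in \cite[Section 7.4]{HPX}.

\begin{theorem}
\label{thm: single}
Suppose that $q=p$ and $i\log p\le n^{1/2}$, and let $\cP$ consist of all $\phi\neq x$ of degree $i$. Then $\Delta(\cP)=O(n^{-ci}+e^{-n^c})$, where $c>0$ is absolute.
\end{theorem}

When $i\le2$ and $p$ is very large, we need to know that the lower bound in \eqref{eq: rank} is rarely close to the truth. The pigeonhole step below is the one with which Konyagin's argument begins \cite{K92,BV19}.

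\begin{lemma}
\label{lem: low rank}
Let $m$ be as in \eqref{eq: m}, and suppose that $(m+1)^7\le p$. Then at most $e^{C_0d^2}$ polynomials $Q$ of degree $d$ have $\rk(Q)<3d$, where $C_0$ is absolute.
\end{lemma}
\begin{proof}
Choose $s\in G_Q^*$ for which $v(s),\dotsc,v(T^{3d-1}s)$ are dependent, and lift $s$ to an integer sequence $u$ with values in $(-p/2,p/2]$. Let $F\in\Q[x]$ be a monic polynomial of least degree $l$ such that $F(T)u$ begins with $m$ zeros, so that $l<3d$. Let $w$ be the rational sequence with $F(T)w=0$ and $w_k=u_k$ for $k<m+l$. By the choice of $l$, the minimal polynomial of $w$ is $F$.

If $P$ has degree less than $m$ and coefficients in $\{0,1\}$, then the first $l$ terms of $P(T)w$ are integers in $[-mp/2,mp/2]$, and they determine $P(T)w$. Since $(mp+1)^l\le p^{24d/7}<2^m$, two such $P$ give the same sequence. Thus $F$ divides a non-zero polynomial with coefficients in $\{-1,0,1\}$. It follows that $F\in\Z[x]$ and that its roots have modulus less than $2$, so its coefficients are at most $3^l$ in absolute value. This leaves $e^{O(d^2)}$ choices for $F$. By (R1) we have $F(T)s=0$, so $Q$ is one of the at most $2^l$ monic divisors of $F$ modulo $p$.
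\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: single}]
We may assume that $n$ is large. We apply Proposition \ref{prop: sieve} with $N=i$ and an odd $H\le n^{0.01}$. A polynomial $Q\in\cM$ with $\Omega(Q)=h\le2H$ has degree $d=ih$, so $m\le20n^{0.51}$. Hence $128j^3m/(\eta n)\le n^{-0.44}$ for all $j\le6H$. If $3h\le j\le6H$, then by Corollary \ref{cor: sum} the $Q$ with $\Omega(Q)=h$ and $\rk(Q)\ge j$ contribute to $R$ at most
\begin{equation}
\label{eq: single}
 26n^{0.52h-0.22j}\le26n^{-0.04j}.
\end{equation}

If $i\ge3$, take $H$ as large as allowed and $j=\min(ih,6H)\le d$. Summing \eqref{eq: single} over $h$ gives $R\ll n^{-0.04i}+Hn^{-0.24H}$. Also $\tau\ll n^6(2/3)^H$, and the claim follows.

Now let $i\le2$. If $\log p\le n^{1/4}$, then $\Delta(\cP)\le\Delta_2\ll n^{-1/8}$ by Theorem \ref{thm: large p}. Otherwise Lemma \ref{lem: low rank} applies. Let $H$ be the largest odd integer not exceeding $(\log n)/(40C_0)$, so that $\tau\ll n^{-c'}$ for an absolute $c'>0$. By \eqref{eq: single}, the $Q$ with $\rk(Q)\ge3\Omega(Q)$ contribute $O(n^{-0.04})$ to $R$. In each degree $d\le4H$, at most $e^{C_0d^2}\le n^{0.1d}$ polynomials remain. By Proposition \ref{prop: comparison} with $j=d$, each of them contributes at most $26\cdot3^dn^{-0.22d}$. Their total is $O(n^{-0.12})$, which completes the proof.
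\end{proof}

\end{document}
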